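\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\D{{\mathbb{D}}}
\def\O{{\mathcal{O}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Growth of the index of stable surfaces with T-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

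\begin{abstract}
We determine, up to logarithmic factors in the exponent, how large the index of a stable surface with only T-singularities can be. For $K^2\leq v$, the largest index of a singularity is $\exp(v^{1-o(1)})$, and the largest Cartier index of the canonical class is $\exp(v^{2-o(1)})$. Thus the upper bounds which follow from the work of Evans--Smith are essentially optimal. We also prove that every P-resolution of a cyclic quotient singularity appears on a smoothable stable surface whose $K^2$ is quadratic in the size of the singularity. As a consequence, the Cartier index of limits of nonsingular surfaces of general type grows at least exponentially with $K^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The \textit{index} of a complex stable surface $W$ is the least positive integer $\ind(W)$ such that $\ind(W)K_W$ is Cartier. Stable surfaces were introduced by Koll\'ar--Shepherd-Barron \cite{KSB88} to compactify the moduli space of surfaces of general type. The resulting KSBA moduli space is of finite type because $\ind(W)$ is bounded in terms of $K_W^2$, by a theorem of Alexeev \cite{A94} (see also \cite{AM04}). It is a long-standing problem to find \textit{how large the index can be for a given $K^2$}. This problem, and the distance between the known bounds and the known examples, are discussed in \cite{ES20}; see also \cite{L99}, \cite{RU19}, \cite{FRU23}. We refer to it as the \textit{index problem}.

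Most of the work on it concerns \textit{T-singularities}, because they are the quotient singularities which occur on limits of nonsingular surfaces \cite{KSB88}. A T-singularity is a Du Val singularity, which has index $1$, or a singularity $\frac{1}{dn^2}(1,dna-1)$ with $0<a<n$ coprime, which has index $n$. For $d=1$ it is a \textit{Wahl singularity}. The \textit{length} $\ell$ of a Wahl singularity is the number of exceptional curves in its minimal resolution, and $n\leq 2^{\ell}$.

\begin{definition}
A \textit{stable T-surface} is a normal projective surface $W$ with only T-singularities and $K_W$ ample. Let $\loc(W)$ be the largest index of a point of $W$. We denote by $J(v)$ and $I(v)$ the maxima of $\loc(W)$ and $\ind(W)$, respectively, over all stable T-surfaces with $K_W^2\leq v$.
\end{definition}

Lee \cite{L99} bounded the length of a Wahl singularity by $400(K_W^2)^4$ when the resolution of $W$ is of general type. Rana--Urz\'ua \cite{RU19} found optimal linear bounds for nonrational surfaces with one T-singularity, and Figueroa--Rana--Urz\'ua \cite{FRU23} treated many singularities. Evans--Smith \cite{ES20} proved $\ell\leq 4K_W^2+7$ whenever $p_g>0$. For the index, this gives an exponential bound on $\loc(W)$, and a bound on $\ind(W)$ which is exponential in $(K_W^2)^2$. However, a long singularity may have small index, and in the standard examples the indices are far below these bounds.

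\begin{example}
The degenerations of Horikawa surfaces found by Lee--Park \cite{LP11} have two singularities $\frac{1}{n^2}(1,n-1)$ and $K^2=2n-2$. Their length is linear in $K^2$, and so is their index. On the other hand, $\P^2$ degenerates to $\P(1,a^2,b^2)$ for every Markov triple $(1,a,b)$ \cite{HP10}, and here the index is exponential in the length. But an ample Cartier divisor on this surface has self-intersection at least $(ab)^2$. Hence a stable double cover branched away from the singularities has index at most of order $\sqrt{K^2}$.
\end{example}

In this paper we solve the index problem for stable T-surfaces, up to logarithmic factors in the exponent.

\begin{theorem}[Theorem \ref{examples}, Proposition \ref{upper}]\label{main1}
There is a constant $c>0$ such that, for all large $v$,
$$\exp\Big(\frac{c\,v}{(\log v)^{5}}\Big)\leq J(v)\leq 2^{4v+7}$$
and
$$\exp\Big(\frac{c\,v^2}{(\log v)^{10}}\Big)\leq I(v)\leq 2^{16(v+3)(4v+7)}.$$
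In particular $\log J(v)=v^{1-o(1)}$ and $\log I(v)=v^{2-o(1)}$.
\end{theorem}

The upper bounds are a short deduction from \cite{ES20}. Our contribution is the lower bounds. We are not aware of earlier examples where the index of a T-singularity grows faster than every polynomial in $K^2$. The construction has two steps:

\begin{itemize}
\item[\textbf{(I)}] Find a periodic chain of rational curves, with $m$ periods, whose contraction has a P-resolution with the first $m$ Fibonacci numbers among its indices.
\item[\textbf{(II)}] Realize this chain on a minimal surface of general type whose $K^2$ is almost linear in $m$.
\end{itemize}

Step \textbf{(I)} uses the description of P-resolutions by Christophersen \cite{C91} and Stevens \cite{S91}, and it is done in Appendix \ref{app}. Step \textbf{(II)} is the main point. In Section \ref{s2} we unwind a cycle of rational curves by a tower of double covers. Each cover doubles the cycle, while its branch divisor is small compared with the canonical class.

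We do not know whether those surfaces are smoothable. A second construction shows that the index is at least exponential also on the closure of the moduli space of nonsingular surfaces.

\begin{theorem}[Corollary \ref{smoothfib}]\label{main2}
There is a constant $c>0$ such that, for all large $v$, there is a $\Q$-Gorenstein smoothable stable surface $W$ with only Wahl singularities and
$$K_W^2\leq v,\qquad \ind(W)\geq e^{cv},\qquad \loc(W)\geq e^{c\sqrt v}.$$
\end{theorem}

For a nonsingular surface with ample canonical class, $5K$ is very ample by Bombieri's theorem. For their limits, not even a polynomial bound is possible.

\begin{corollary}\label{main3}
There is no polynomial $P$ such that the canonical ring of every smoothable stable surface $W$ is generated in degrees at most $P(K_W^2)$. If $kK_W$ is Cartier for all smoothable stable surfaces with $K_W^2\leq v$, where $k>0$ and $v$ is large, then $k\geq e^{cv}$.
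\end{corollary}

Theorem \ref{main2} follows from a general statement. Looijenga \cite{Lo86} proved that every smoothing of an isolated singularity can be globalized. For P-resolutions we control the volume of the global family.

\begin{theorem}[Theorem \ref{global}]\label{main4}
Consider a P-resolution of a cyclic quotient singularity of multiplicity $\mu$ whose minimal resolution has $r$ exceptional curves. There is a $\Q$-Gorenstein smoothable stable surface $W$ whose singularities are two copies of those of the P-resolution, and
$$K_W^2\leq 10^5\mu(r+\mu).$$
In particular, every Wahl singularity of length $\ell$ appears on a smoothable stable surface with $K^2\leq 10^5(\ell+3)(2\ell+3)$.
\end{theorem}

For smoothable surfaces a gap remains between Theorem \ref{main2} and the upper bounds in Theorem \ref{main1}.

\begin{question}
Do the lower bounds of Theorem \ref{main1} hold for smoothable stable T-surfaces?
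\end{question}

\tableofcontents

\section{Long cycles of rational curves}\label{s2}

We write $[e_1,\ldots,e_r]$ for a chain of nonsingular rational curves with self-intersections $-e_1,\ldots,-e_r\leq -2$, and also for its Hirzebruch-Jung continued fraction. Inside brackets, $2^{(k)}$ stands for $k$ consecutive entries equal to $2$. We use the same symbol for a divisor class and for its pull-backs. The aim of this section is the following theorem.

\begin{theorem}\label{cycle}
Let $j\geq 2$, $N=3j+2$ and $m=2^j$. There is a nonsingular projective surface $X$ such that:
\begin{itemize}
\item[(1)] It contains a cycle of $mN$ nonsingular rational curves, formed by $m$ consecutive copies of $[N,2^{(N-1)}]$.
\item[(2)] The class $K_X$ is big and nef, and it is positive on all curves except for the $(-2)$-curves of the cycle.
\item[(3)] We have $K_X^2\leq 387\,m\,j^5$.
\end{itemize}
\end{theorem}

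\subsection{The base of the tower}

Let $\{g_0=0\}\subset\P^2$ be an irreducible nodal cubic, and let $g_1$ be a general cubic form. Consider
$$\overline S=\{t_0^Ng_0+t_1^Ng_1=0\}\subset \P^2\times\P^1.$$
This is the base change of a nonsingular rational elliptic surface by a cyclic cover of degree $N$, branched at one nodal fiber and at one nonsingular fiber. Hence the only singularity of $\overline S$ is an $A_{N-1}$ at the node of the fiber $\overline\Gamma=\{t_1=0\}$. Let $H$ and $F$ be the classes of $\O(1,0)$ and $\O(0,1)$ on $\overline S$. Then
$$H^2=N,\qquad H\cdot F=3,\qquad F^2=0,\qquad K_{\overline S}\sim (N-2)F.$$

We identify the nonsingular locus of $\overline\Gamma$ with the group $\C^*$, taking a flex as the identity. Let $\mathcal P\subset \C^*$ be a set of $3j$ distinct points, with product equal to $1$, which contains
$$p_i=\exp(2\pi\sqrt{-1}/2^i),\qquad 0\leq i\leq j.$$
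Such a set exists because there are $2j-1\geq 3$ points left to choose. Note that $p_0=1$ and $p_i^2=p_{i-1}$.

Let $S$ be the blow-up of the minimal resolution of $\overline S$ at $\mathcal P$. Let $E_p$ be the exceptional curve over $p\in\mathcal P$, and let $E=\sum_p E_p$. The strict transform of the fiber of type $I_N$ is a cycle $\Gamma$, formed by one $(-N)$-curve and $N-1$ $(-2)$-curves. We have
\begin{equation}\label{canS}
\Gamma\sim F-E,\qquad K_S\sim (N-2)F+E\sim (N-1)F-\Gamma.
\end{equation}

\begin{lemma}\label{free}
Let $m_p\geq 4$ be integers with $\sum_{p\in\mathcal P}m_p=18j$, and let
$$D=6jH+(9j+6)F-\sum_{p\in\mathcal P}m_pE_p.$$
\begin{itemize}
\item[(i)] The class $D$ is big and nef. It has degree zero on each component of $\Gamma$, and it is positive on all other curves.
\item[(ii)] The system $|D|$ has no base points outside of $\Gamma$.
\item[(iii)] The order of $\O_\Gamma(D)$ in $\Pic^0(\Gamma)$ is the order of $\prod_p p^{m_p}$ in $\C^*$.
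\item[(iv)] If $\prod_p p^{m_p}=1$, then $\O_S(D)$ has a section with no zeros on $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The line bundle $\O_\Gamma(D)$ is the pull-back of the line bundle $\O_{\overline\Gamma}(6jH-\sum m_p\,p)$, which has degree zero. Pull-back is an isomorphism $\Pic^0(\overline\Gamma)\to\Pic^0(\Gamma)$, so (iii) is the group law of the cubic.

As $H+F$ is very ample on $\overline S$, each $|H+F-E_p|$ is base point free. Therefore
$$Q=\sum_p(m_p-4)(H+F-E_p)$$
is base point free. Since $\sum_p(m_p-4)=6j$, formula \eqref{canS} gives
$$D\sim 4\Gamma+Q+NF.$$
This proves (ii). The class $4\Gamma+Q$ has degree zero on the components of $\Gamma$, and so it is nef. Its degree on $F$ is $18j>0$. Hence $4\Gamma+Q+kF$ is big and nef for every $k\geq 1$.

Take a curve which is not in $\Gamma$. If it is horizontal, then $F$ is positive on it. If it lies in a fiber over $t_1\neq 0$, then $Q$ is positive on it. Otherwise it is some $E_p$, and $D\cdot E_p=m_p>0$. This proves (i).

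By \eqref{canS} we have $D-\Gamma\sim K_S+(4\Gamma+Q+F)$. Thus $H^1(S,D-\Gamma)=0$ by Kawamata--Viehweg vanishing, and $H^0(S,D)\to H^0(\Gamma,\O_\Gamma(D))$ is onto. Together with (iii), this proves (iv).
\end{proof}

For $0\leq i\leq j$ we define
$$L_i=6jH+(9j+6)F-6E+E_{p_i}-E_{p_0}.$$
Lemma \ref{free} applies to $L_i$. For $i\geq 1$, it also applies to
$$2L_i-L_{i-1}=L_0+2E_{p_i}-E_{p_{i-1}}-E_{p_0}.$$
The corresponding products $\prod_p p^{m_p}$ are $p_i^{-1}$ and $p_i^{-2}p_{i-1}=1$. We obtain the following.

\begin{corollary}\label{Li}
The line bundle $\O_\Gamma(L_i)$ has order $2^i$. Each of the classes $L_0$ and $2L_i-L_{i-1}$, $1\leq i\leq j$, has a section with no zeros on $\Gamma$.
\end{corollary}

\subsection{The tower}

\begin{proposition}\label{tower}
There are double covers of nonsingular projective surfaces
$$S_j\to S_{j-1}\to\cdots\to S_0=S$$
such that $S_i\to S_{i-1}$ is branched along a member of $|2L_i|$ and $K_{S_i}\sim K_{S_{i-1}}+L_i$. Moreover, $S_i\to S$ is \'etale over $\Gamma$, and the pre-image $\Gamma_i\subset S_i$ of $\Gamma$ is connected.
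\end{proposition}

\begin{proof}
We construct $S_i$ by induction, together with a section $z_i\in H^0(S_i,L_i)$ which has no zeros on $\Gamma_i$. The section $z_0$ is given by Corollary \ref{Li}.

Suppose that we have $S_{i-1}$ and $z_{i-1}$. Let $h_i\in H^0(S,2L_i-L_{i-1})$ be a section with no zeros on $\Gamma$. Then $z_{i-1}h_i\in H^0(S_{i-1},2L_i)$ has no zeros on $\Gamma_{i-1}$. By Lemma \ref{free}(ii), the system $|2L_i|$ on $S_{i-1}$ has no base points outside of $\Gamma_{i-1}$ either. Therefore a general $s_i\in H^0(S_{i-1},2L_i)$ has no zeros on $\Gamma_{i-1}$, and its divisor is nonsingular by Bertini's theorem. This divisor is not empty because $L_i$ is big. Let $S_i$ be the double cover
$$z_i^2=s_i,$$
where $z_i$ is the tautological section of $L_i$. It is nonsingular and connected, it is \'etale over $\Gamma_{i-1}$, and $z_i$ has no zeros on $\Gamma_i$.

Assume that $\Gamma_i$ is not connected. Then $\Gamma_i\to\Gamma_{i-1}$ has a section, and so $z_i$ trivializes $L_i$ on $\Gamma_{i-1}$. On the other hand $\pi_1(\Gamma)=\Z$, and $\Gamma_{i-1}\to\Gamma$ is the connected cover of degree $2^{i-1}$. For a cycle of rational curves, $\Pic^0$ is the group of characters of $\pi_1$. Hence the pull-back $\Pic^0(\Gamma)\to\Pic^0(\Gamma_{i-1})$ is the map $\lambda\mapsto\lambda^{2^{i-1}}$ of $\C^*$. As $\O_\Gamma(L_i)$ has order $2^i$, its pull-back is not trivial, a contradiction.
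\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
Let $X=S_j$. The curve $\Gamma_j$ is a connected \'etale cover of $\Gamma$ of degree $m$. Each of its components maps isomorphically onto its image, and has the same self-intersection because $X\to S$ is \'etale over $\Gamma$. This is (1).

The class $K_X$ is the pull-back of $M=K_S+L_1+\cdots+L_j$. On $\Gamma$ the class $M$ has the same degrees as $K_S$, namely $N-2$ on the $(-N)$-curve and $0$ on the $(-2)$-curves. We have $M\cdot E_p\geq 4j-1>0$. On any other curve $K_S$ is nonnegative by \eqref{canS}, and $L_i$ is positive. Finally $M$ is big, since $K_S$ is effective and $L_i$ is big. This is (2).

We have $M=6j^2H+(9j^2+9j)F-\sum_p a_pE_p$ for some integers $a_p$. As $j\geq 2$,
$$M^2\leq 36j^4N+36j^2(9j^2+9j)=108j^5+396j^4+324j^3\leq 387j^5.$$
Since $K_X^2=mM^2$, we get (3).
\end{proof}

\begin{remark}
The cycle can also be unwound by one cyclic cover of degree $m$, branched along a nonsingular member of $|mL_j|$. But then $K^2$ is at least of order $m^3$. In the tower, the canonical class receives $j$ summands $L_i$ instead of $m-1$.
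\end{remark}

\section{Growth of the index}\label{s3}

A chain $[e_1,\ldots,e_r]$ in a nonsingular projective surface $X$ can be contracted to a cyclic quotient singularity (c.q.s.) of a projective surface $\overline X$. A divisor on $X$ with degree zero on the curves of the chain is the pull-back of a Cartier divisor on $\overline X$ \cite{Ar62}. A \textit{P-resolution} of the c.q.s. is a partial resolution $W\to\overline X$ such that $W$ has only T-singularities and $K_W$ is relatively ample \cite[Section 3]{KSB88}.

\subsection{Lower bounds}

\begin{lemma}\label{presglobal}
In the situation above, we have $K_W^2\leq K_X^2+\sum_{i=1}^r(e_i-2)$. If $K_X$ is big and nef, and positive on all curves outside of the chain, then $K_W$ is ample.
\end{lemma}

\begin{proof}
The class $K_W$ differs from the pull-back of $K_{\overline X}$ by an exceptional $\Q$-divisor, and so $K_W^2\leq K_{\overline X}^2$. The pull-back of $K_{\overline X}$ to $X$ is $K_X+\sum a_iC_i$, where the $C_i$ are the curves of the chain and $0\leq a_i<1$. Hence $K_{\overline X}^2=K_X^2+\sum a_i(e_i-2)$, and the inequality follows.

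Let $V\to W$ be the minimal resolution. As $X$ is the minimal resolution of $\overline X$, there is a morphism $V\to X$. On $V$, the $\Q$-divisors $K_W-K_V$ and $K_V-K_X$ are effective and lie over the chain. Therefore $K_W$ is big, and it is positive on each curve which is not contracted by $W\to \overline X$. It is positive on the contracted curves by definition. Hence it is ample by the Nakai--Moishezon criterion.
\end{proof}

Let $f_1=f_2=1$, $f_{i+1}=f_i+f_{i-1}$ be the Fibonacci numbers. Let $\varphi=\frac{1+\sqrt5}{2}$ and $\Lambda_m=\lcm(f_1,\ldots,f_m)$. We have $f_m\geq\varphi^{m-2}$, and $\Lambda_m\geq\varphi^{(m^2-6m)/4}$ by Lemma \ref{lcm}.

\begin{theorem}\label{examples}
Let $j\geq 2$ and $m=2^j$. There is a stable T-surface $W$ with $K_W^2\leq 400\,m\,j^5$ which has a singularity of index $f_i$ for each $3\leq i\leq m$. In particular,
$$\loc(W)\geq\varphi^{m-2}\qquad\text{and}\qquad \ind(W)\geq\varphi^{(m^2-6m)/4}.$$
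\end{theorem}

\begin{proof}
Take $X$ from Theorem \ref{cycle}, and remove one $(-N)$-curve from the cycle. We are left with the chain
$$[2^{(N-1)},N,2^{(N-1)},N,\ldots,N,2^{(N-1)}],$$
which has $m$ strings of $2$s and contains all the $(-2)$-curves of the cycle. Let $W$ be the P-resolution of its contraction given by Proposition \ref{periodic}. By Lemma \ref{presglobal}, the class $K_W$ is ample and
$$K_W^2\leq 387\,m\,j^5+3j(m-1)\leq 400\,m\,j^5.$$
Finally, $\ind(W)$ is the least common multiple of the indices of the singularities, and so it is divisible by $\Lambda_m$.
\end{proof}

\subsection{Upper bounds}

Here we only put together known results. Let $B_{n,a}$ be the Milnor fiber of the $\Q$-Gorenstein smoothing of $\frac{1}{n^2}(1,na-1)$. Evans--Smith \cite[Theorem 1.4]{ES20} proved the following. If $B_{n,a}$ embeds symplectically in a closed symplectic $4$-manifold $(M,\omega)$ with $[\omega]=K_M$ and $b^+(M)>1$, then the length of $\frac{1}{n^2}(1,na-1)$ is at most $4K_M^2+7$.

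\begin{proposition}\label{upper}
Let $W$ be a stable T-surface with $K_W^2\leq v$. If $p_g(W)>0$, then $\loc(W)\leq 2^{4v+7}$ and $W$ has at most $16(v+3)$ non-Du Val singularities. If $p_g(W)=0$, then $\ind(W)$ is bounded by an absolute constant.
\end{proposition}

\begin{proof}
Let $l$ be the number of non-Du Val singularities. We may assume $l\geq 1$. Their local groups have order at least $4$, so the orbifold Bogomolov--Miyaoka--Yau inequality and Noether's formula give
$$l\leq\tfrac{16}{9}\big(9\chi(\O_W)-K_W^2\big);$$
see \cite[Section 1]{RU19}. If $p_g(W)=0$, then the integer $K_W^2$ is at most $9$, and the claim follows from Alexeev's theorem \cite{A94}.

Assume $p_g(W)>0$. Monreal--Negrete--Urz\'ua \cite[Theorem 1.6 and Remark 1.7]{MNU24} classified the surfaces with T-singularities and $K^2<2p_g-4$, and all of them satisfy $K^2\geq p_g-2$. So in every case $p_g(W)\leq v+2$, and $l\leq 16\chi(\O_W)\leq 16(v+3)$.

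For the index of a singularity we argue as in \cite[Remark 1.5]{ES20}. Choose an orbifold K\"ahler form in the class $K_W$. Replace a small neighborhood of each singularity by the Milnor fiber of its $\Q$-Gorenstein smoothing. This gives a closed symplectic $4$-manifold $(M,\omega)$. The links are rational homology spheres, and on the Milnor fibers $\omega$ is exact and the canonical class is torsion. Hence $[\omega]=K_M$, $K_M^2=K_W^2$, and $b^+(M)\geq 2p_g(W)+1>1$. The Milnor fiber of $\frac{1}{dn^2}(1,dna-1)$ is the quotient of $\{xy=\prod_{i=1}^d(z^n-c_i)\}$ by $\Z/n$. It contains a symplectic copy of $B_{n,a}$, the one which vanishes as $c_1\to 0$. Therefore $n\leq 2^{4v+7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The upper bounds follow from Proposition \ref{upper}, as $\ind(W)$ divides the product of the indices of the singularities. Given a large $v$, let $j$ be the largest integer with $400\cdot 2^jj^5\leq v$. Then $j\leq\log_2v$ and
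$$m=2^j>\frac{v}{800(j+1)^5}\geq \frac{v}{800(1+\log_2v)^5}.$$
Now Theorem \ref{examples} gives both lower bounds.
\end{proof}

\section{Smoothable surfaces}\label{s4}

We fix a c.q.s. with chain $[e_1,\ldots,e_r]$. Its multiplicity is $\mu=2+\sum_{i}(e_i-2)$. The proof of Theorem \ref{main4} has three parts. We first place the chain in a fiber of a ruled surface; this is a projective form of the presentation of a c.q.s. as a sandwiched singularity \cite{dJvS98}. The natural polarization there has cubic degree, and we lower it by blowing up very general points. Finally we take a double cover which follows the smoothing, as Lee--Park did in \cite{LP11}.

\subsection{A ruled surface containing the chain}

Consider $\P^1\times\P^1$ with affine coordinates $(x,y)$. Let $F$ be the class of the fibers of $x$. Let $\Sigma=\{y=0\}$, $\Sigma'=\{y=\infty\}$ and $C_1=\{x=0\}$. We keep these names for strict transforms.

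For $i=2,\ldots,r$, we blow up $C_{i-1}\cap\Sigma$ and call $C_i$ the exceptional curve. The function $y/x^{i-1}$ is a coordinate on $C_i$. The self-intersections of the $C_i$ are $-1,-2,\ldots,-2,-1$, or $0$ if $r=1$. Next we blow up distinct points of the $C_i$, with coordinates in $\C^*$, until $C_i^2=-e_i$ for all $i$. This takes exactly $\mu$ blow-ups. Let $Y$ be the resulting surface, and let $G_1,\ldots,G_\mu$ be these last exceptional curves. Then
$$F\sim\sum_iC_i+\sum_kG_k,\qquad -K_Y\sim\Sigma+\Sigma'+\sum_iC_i+F.$$
Let $\overline Y$ be the contraction of $C_1,\ldots,C_r$. On $\overline Y$ we have $-K_{\overline Y}\sim\Sigma+\Sigma'+F$, with $\Sigma^2\geq-r$ and $\Sigma'^2\geq0$. Hence
\begin{equation}\label{anti}
-K_{\overline Y}\ \text{is effective, and}\ rF-K_{\overline Y}\ \text{is nef.}
\end{equation}

\begin{lemma}\label{ampleL}
There is an ample Cartier divisor $L$ on $\overline Y$ such that $L\cdot F=\mu$, the class $L-2\mu F$ is nef, and $4\mu^2\leq L^2\leq(2r+4)\mu^2$.
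\end{lemma}

\begin{proof}
Say that $G_k$ lies over the point of $C_i$ with coordinate $c$. Let $\Sigma_k\subset Y$ be the strict transform of the graph $y=cx^{i-1}$. It is a section which meets $G_k$, and so it meets no other component of the fiber. The graph has self-intersection $2(i-1)$ and passes through $i$ centers of blow-up. Thus $\Sigma_k^2=i-2\geq-1$, and $A_k=\Sigma_k+F$ is nef. Computing on $\P^1\times\P^1$ we see that $A_k\cdot A_{k'}\leq2r$ for all $k,k'$.

Let $L=\sum_kA_k+2\mu F$. We have $L\cdot C_i=0$, $L\cdot G_k=1$ and $L\cdot F=\mu$, and $L$ is positive on horizontal curves. Moreover $L^2=(\sum_kA_k)^2+4\mu^2$. So $L$ descends to an ample Cartier divisor with the stated properties.
\end{proof}

\subsection{Lowering the degree}

Let $t=\lfloor L^2/\mu^2\rfloor-2$. Then
\begin{equation}\label{t}
2\leq t\leq2r+2,\qquad (t+2)\mu^2\leq L^2<(t+3)\mu^2.
\end{equation}
Let $\overline Z$ be the blow-up of $\overline Y$ at $t$ very general points, and let $E$ be the sum of the exceptional curves.

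We use an inequality of Ein--Lazarsfeld \cite{EL93} and Xu \cite{X94}. If an irreducible curve $\Gamma$ on a nonsingular projective surface has multiplicities $m_1,\ldots,m_h\geq1$ at $h$ very general points, then
\begin{equation}\label{xu}
\Gamma^2\geq\sum_{i=1}^h m_i^2-\min_i m_i.
\end{equation}
The next lemma is an instance of K\"uchle's estimate for multiple point Seshadri constants \cite{Ku96}. We include the short proof.

\begin{lemma}\label{nef}
The class $L-\mu E$ is nef on $\overline Z$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ be an irreducible curve through exactly $h\geq1$ of the points, and let $\sigma$ be the sum of its multiplicities there. We must show $L\cdot\Gamma\geq\mu\sigma$.

Let $h=1$. If $\Gamma$ is a fiber, then $\sigma=1$ and $L\cdot\Gamma=\mu$. Otherwise $F\cdot\Gamma\geq\sigma$, and $L\cdot\Gamma\geq2\mu\sigma$ by Lemma \ref{ampleL}.

Let $h\geq2$. As $\sigma\geq h$, the inequality \eqref{xu} gives $\Gamma^2\geq\sigma(\sigma-1)/h\geq\sigma^2(h-1)/h^2$. By the Hodge index theorem and \eqref{t},
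$$(L\cdot\Gamma)^2\geq L^2\,\Gamma^2\geq\frac{(h+2)(h-1)}{h^2}\,\mu^2\sigma^2\geq\mu^2\sigma^2.$$
\end{proof}

\begin{proposition}\label{D}
The Cartier divisor $D=L+rF-(\mu-1)E$ is ample on $\overline Z$, and $D-K_{\overline Z}$ is big and nef. Moreover,
$$D^2\leq6\mu(r+\mu)\qquad\text{and}\qquad K_{\overline Z}\cdot D\leq2\mu(r+\mu).$$
\end{proposition}

\begin{proof}
We write $D$ as a sum of nef classes,
$$D=\tfrac{\mu-1}{\mu}(L-\mu E)+\tfrac1\mu L+rF.$$
Hence $D^2>0$, and $D$ is positive on each curve which is not in $E$. It has degree $\mu-1>0$ on the components of $E$. So $D$ is ample. The class
$$D-K_{\overline Z}=(L-\mu E)+(rF-K_{\overline Y})$$
is nef by Lemma \ref{nef} and \eqref{anti}, and its square is at least $2L\cdot(rF-K_{\overline Y})>0$.

By \eqref{t} and $\mu\geq 2$,
$$D^2=L^2+2r\mu-t(\mu-1)^2<3\mu^2+2t\mu+2r\mu\leq 3\mu^2+6r\mu+4\mu\leq6\mu(r+\mu).$$
By \eqref{anti}, $K_{\overline Z}\cdot D=K_{\overline Y}\cdot(L+rF)+t(\mu-1)\leq t\mu\leq2\mu(r+\mu)$.
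\end{proof}

\subsection{The double cover and its smoothing}

Koll\'ar's effective base point free theorem \cite[Theorem 1.1]{K93} says the following for a klt projective variety of dimension $n$. If $D$ is a nef Cartier divisor and $aD-K$ is big and nef, then $|2(n+2)!(a+n)D|$ is base point free. In our case $n=2$ and $a=1$, and so $|144D|$ is base point free on $\overline Z$.

\begin{theorem}\label{global}
Let $Z\to\overline Z$ be any P-resolution of the c.q.s. There is a double cover $W\to Z$, \'etale over the singularities of $Z$, such that $W$ is a $\Q$-Gorenstein smoothable stable T-surface with no other singularities and $K_W^2\leq10^5\mu(r+\mu)$.
\end{theorem}

\begin{proof}
A general $B\in|144D|$ is nonsingular and avoids the singular point of $\overline Z$. We view it as a curve in $Z$. Let $W\to Z$ be the double cover defined by $B$ and $72D$. It is \'etale over the singularities of $Z$ and nonsingular elsewhere, and $K_W$ is the pull-back of $K_Z+72D$.

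\textit{Ampleness.} The class $K_Z$ is positive on the exceptional curves of $Z\to\overline Z$, and $D$ has degree at least $1$ on all other curves. By the cone theorem, each $K_Z$-negative extremal ray is spanned by a curve $\Gamma$ with $-4\leq K_Z\cdot\Gamma<0$. This curve is not exceptional, and so $K_Z+4D$ is nef. Then $K_Z+72D$ has positive square and is positive on every curve. Hence $K_W$ is ample.

\textit{Volume.} The minimal resolution of $\overline Z$ has $K^2\leq8-\mu$, and so $K_Z^2\leq8$ by Lemma \ref{presglobal}. By Proposition \ref{D},
$$K_W^2=2(K_Z+72D)^2\leq16+2(2\cdot144+6\cdot72^2)\,\mu(r+\mu)\leq10^5\mu(r+\mu).$$

\textit{Smoothing.} By Serre duality, $H^2(Z,T_Z)$ is dual to the space of sections of $\Omega^1\otimes\omega$ over the nonsingular locus of $Z$. On a general fiber of the ruling this bundle is $\O_{\P^1}(-2)\oplus\O_{\P^1}(-4)$. Hence $H^2(Z,T_Z)=0$, and so all local deformations of the singularities globalize (see \cite[Section 2]{LP07} or \cite[Section 3]{HP10}). Thus there is a $\Q$-Gorenstein smoothing $\mathcal Z\to\D$ of $Z$ over a small disk.

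As $Z$ is rational with rational singularities, $H^2(Z,\O_Z)=0$. So $\O_Z(D)$ extends to a line bundle $\mathcal D$ on $\mathcal Z$. By Proposition \ref{D} and Kawamata--Viehweg vanishing,
$$H^1(Z,144D)=H^1(\overline Z,144D)=0.$$
Therefore the equation of $B$ extends to a section of $\mathcal D^{\otimes144}$. After shrinking $\D$, its divisor is smooth over $\D$ and avoids the singular points of $Z$. The corresponding double cover $\mathcal W\to\mathcal Z$ is \'etale over those points, and $\mathcal W\to\D$ is smooth elsewhere. It is a $\Q$-Gorenstein smoothing of $W$.
\end{proof}

A Wahl singularity of length $\ell$ is its own P-resolution, and it has $r=\ell$ and $\mu=\ell+3$. This completes the proof of Theorem \ref{main4}.

\begin{corollary}\label{smoothfib}
For each even $m\geq4$ there is a $\Q$-Gorenstein smoothable stable surface $W$ with only Wahl singularities, $K_W^2\leq4\cdot10^5m^2$, $\loc(W)=f_m$, and $\ind(W)=\Lambda_m$.
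\end{corollary}

\begin{proof}
Apply Theorem \ref{global} to the P-resolution in Proposition \ref{wahl}. We have $\mu(r+\mu)=(m+1)(3m-2)\leq4m^2$.
\end{proof}

Theorem \ref{main2} follows from Corollary \ref{smoothfib} and Lemma \ref{lcm}, by taking the largest even $m$ with $4\cdot10^5m^2\leq v$.

\begin{proof}[Proof of Corollary \ref{main3}]
The second statement is immediate from Theorem \ref{main2}. For the first, let $w\in W$ be a point of index $n$, and fix homogeneous generators of $\bigoplus_kH^0(W,kK_W)$. Some multiple of $K_W$ is Cartier and base point free, so the divisor of some generator does not contain $w$. If this generator has degree $k$, then $kK_W$ is Cartier at $w$, and so $k\geq n$. By Theorem \ref{main2}, we can have $n\geq e^{c\sqrt v}$ with $K_W^2\leq v$.
\end{proof}

\appendix

\section{P-resolutions with Fibonacci indices}\label{app}

Consider the c.q.s. with $\frac{\Delta}{\Omega}=[e_1,\ldots,e_r]$. Its \textit{dual chain} is $\frac{\Delta}{\Delta-\Omega}=[b_1,\ldots,b_s]$. By Riemenschneider's point rule \cite{R74} we have $s=1+\sum(e_i-2)$ and $r=1+\sum(b_i-2)$. The same rule says that, for $m\geq 2$ and $y_i\geq3$, the dual of $[2^{(x_1)},y_1,2^{(x_2)},\ldots,y_{m-1},2^{(x_m)}]$ is
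\begin{equation}\label{dual}
[x_1+2,\,2^{(y_1-3)},\,x_2+3,\,\ldots,\,x_{m-1}+3,\,2^{(y_{m-1}-3)},\,x_m+2].
\end{equation}

\begin{definition}
A sequence of positive integers $\alpha_1,\ldots,\alpha_s$ is \textit{admissible} if $\alpha_1=\alpha_s=1$ and, putting $\alpha_0=\alpha_{s+1}=0$, all the numbers
$$k_i=\frac{\alpha_{i-1}+\alpha_{i+1}}{\alpha_i}$$
are integers. We call $k_i$ the \textit{weight} at $\alpha_i$.
\end{definition}

The weights form a zero continued fraction. The next theorem is due to Christophersen \cite{C91} and Stevens \cite{S91}. We use it in the toric form given by Altmann \cite{Al98}, where the $i$-th cone of the P-resolution lies over a segment of height $\alpha_i$ and length $(b_i-k_i)\alpha_i$.

\begin{theorem}\label{CS}
Let $\alpha_1,\ldots,\alpha_s$ be admissible, and assume that $d_i=b_i-k_i\geq0$ for all $i$. Then the c.q.s. with dual chain $[b_1,\ldots,b_s]$ has a P-resolution with one point of type $\frac{1}{d_i\alpha_i^2}(1,d_i\alpha_ia_i-1)$ for each $i$ with $d_i>0$, and no other singularities. Here $a_i$ is coprime to $\alpha_i$. For $\alpha_i=1$ the point is an $A_{d_i-1}$, which is nonsingular if $d_i=1$.
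\end{theorem}

Let $m\geq4$ be even. We use the sequence
\begin{equation}\label{zigzag}
f_1,\ f_3,\ \ldots,\ f_{m-1},\ f_m,\ f_{m-2},\ \ldots,\ f_4,\ f_2,
\end{equation}
which appears in the Conway--Coxeter frieze of a zigzag triangulation \cite{CC73}. We have $f_{i-2}+f_{i+2}=3f_i$, $f_{m-3}+f_m=2f_{m-1}$, and $f_{m-1}+f_{m-2}=f_m$. Hence \eqref{zigzag} is admissible. Its weights are $2$ at $f_1$ and at $f_{m-1}$, $1$ at $f_m$, and $3$ at all other terms. Their sum is $3m-4$.

\begin{proposition}\label{wahl}
For each even $m\geq4$ there is a c.q.s. with $r=2m-3$ and $\mu=m+1$ which has a P-resolution whose singularities are Wahl singularities of indices $f_3,f_4,\ldots,f_m$.
\end{proposition}

\begin{proof}
Let $k_i$ be the weights of \eqref{zigzag}, and apply Theorem \ref{CS} with $b_i=k_i+1$. We have $\mu=s+1=m+1$ and $r=1+\sum(k_i-1)=2m-3$.
\end{proof}

\begin{example}
For $m=4$ the sequence is $1,2,3,1$, with weights $2,2,1,3$. The dual chain is $[3,3,2,4]$, and the chain is $[2,3,4,2,2]$. We blow up the intersection of the $(-3)$-curve and the $(-4)$-curve. The P-resolution is the contraction of the resulting chains $[4]$ and $[5,2]$, whose indices are $2$ and $3$.
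\end{example}

\begin{proposition}\label{periodic}
Let $m\geq4$ be even and $N\geq4$. The c.q.s. with chain
$$[2^{(N-1)},N,2^{(N-1)},N,\ldots,N,2^{(N-1)}],$$
where there are $m$ strings of $2$s, has a P-resolution with a singularity of index $f_i$ for each $3\leq i\leq m$.
\end{proposition}

\begin{proof}
By \eqref{dual}, the dual chain is
$$[N+1,\,2^{(N-3)},\,N+2,\,2^{(N-3)},\,\ldots,\,N+2,\,2^{(N-3)},\,N+1],$$
with $m$ entries different from $2$. Between each two consecutive terms $\alpha,\beta$ of \eqref{zigzag}, we insert the $N-3$ numbers
$$\alpha+\beta,\ \alpha+2\beta,\ \ldots,\ \alpha+(N-3)\beta.$$
The inserted terms have weights $2,\ldots,2,1$. The weight at $\alpha$ increases by $1$, and the weight at $\beta$ increases by $N-3$. So the new sequence is admissible.

The inserted terms correspond to the entries $2$ of the dual chain, and there $d_i\geq0$. The Fibonacci terms correspond to the other entries. The first one has weight $3<N+1$, the last one has weight $N<N+1$, and the rest have weight at most $N+1<N+2$. Thus $d_i\geq1$ at every Fibonacci term, and Theorem \ref{CS} applies.
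\end{proof}

Matiyasevich--Guy \cite{MG86} proved that $\log\Lambda_m\sim\frac{3\log\varphi}{\pi^2}m^2$. The following weaker estimate is enough for us.

\begin{lemma}\label{lcm}
We have $\Lambda_m\geq\varphi^{(m^2-6m)/4}$.
\end{lemma}

\begin{proof}
Recall that $\gcd(f_i,f_h)=f_{\gcd(i,h)}$ and $\varphi^{i-2}\leq f_i\leq\varphi^{i-1}$. Put $\Lambda_0=1$. By the first property, $\gcd(f_i,\Lambda_{i-1})$ divides $\prod_{p\mid i}f_{i/p}$, where $p$ runs over primes. Therefore
$$\log_\varphi\Lambda_m\geq\sum_{i=1}^m\Big(i-2-\sum_{p\mid i}\Big(\frac ip-1\Big)\Big)\geq\frac{m(m-3)}{2}-\frac{m^2}{2}\sum_p\frac1{p^2}.$$
Finally $\sum_pp^{-2}\leq\frac14+\big(\frac{\pi^2}{8}-1\big)<\frac12$.
\end{proof}

\begin{thebibliography}{MNU24}

\bibitem[A94]{A94} V. Alexeev, \textit{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).

\bibitem[AM04]{AM04} V. Alexeev, S. Mori, \textit{Bounding singular surfaces of general type}, in Algebra, arithmetic and geometry with applications, Springer, 2004.

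\bibitem[Al98]{Al98} K. Altmann, \textit{P-resolutions of cyclic quotients from the toric viewpoint}, in Singularities (Oberwolfach, 1996), Birkh\"auser, 1998.

\bibitem[Ar62]{Ar62} M. Artin, \textit{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962).

\bibitem[C91]{C91} J. A. Christophersen, \textit{On the components and discriminant of the versal base space of cyclic quotient singularities}, in Lecture Notes in Math. 1462, Springer, 1991.

\bibitem[CC73]{CC73} J. H. Conway, H. S. M. Coxeter, \textit{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973).

\bibitem[dJvS98]{dJvS98} T. de Jong, D. van Straten, \textit{Deformation theory of sandwiched singularities}, Duke Math. J. 95 (1998).

\bibitem[EL93]{EL93} L. Ein, R. Lazarsfeld, \textit{Seshadri constants on smooth surfaces}, Ast\'erisque 218 (1993).

\bibitem[ES20]{ES20} J. D. Evans, I. Smith, \textit{Bounds on Wahl singularities from symplectic topology}, Algebr. Geom. 7 (2020); arXiv:1708.02268.

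\bibitem[FRU23]{FRU23} F. Figueroa, J. Rana, G. Urz\'ua, \textit{Optimal bounds for many T-singularities in stable surfaces}, arXiv:2308.05624.

\bibitem[HP10]{HP10} P. Hacking, Y. Prokhorov, \textit{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010).

\bibitem[K93]{K93} J. Koll\'ar, \textit{Effective base point freeness}, Math. Ann. 296 (1993).

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. I. Shepherd-Barron, \textit{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem[Ku96]{Ku96} O. K\"uchle, \textit{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier 46 (1996).

\bibitem[L99]{L99} Y. Lee, \textit{Numerical bounds for degenerations of surfaces of general type}, Internat. J. Math. 10 (1999).

\bibitem[LP07]{LP07} Y. Lee, J. Park, \textit{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007).

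\bibitem[LP11]{LP11} Y. Lee, J. Park, \textit{A construction of Horikawa surface via $\Q$-Gorenstein smoothings}, Math. Z. 267 (2011).

\bibitem[Lo86]{Lo86} E. Looijenga, \textit{Riemann-Roch and smoothings of singularities}, Topology 25 (1986).

\bibitem[MG86]{MG86} Y. V. Matiyasevich, R. K. Guy, \textit{A new formula for $\pi$}, Amer. Math. Monthly 93 (1986).

\bibitem[MNU24]{MNU24} V. Monreal, J. Negrete, G. Urz\'ua, \textit{Classification of Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\bibitem[RU19]{RU19} J. Rana, G. Urz\'ua, \textit{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. 345 (2019); arXiv:1708.02278.

\bibitem[R74]{R74} O. Riemenschneider, \textit{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. 209 (1974).

\bibitem[S91]{S91} J. Stevens, \textit{On the versal deformation of cyclic quotient singularities}, in Lecture Notes in Math. 1462, Springer, 1991.

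\bibitem[X94]{X94} G. Xu, \textit{Curves in $\P^2$ and symplectic packings}, Math. Ann. 299 (1994).

\end{thebibliography}

\end{document}
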